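# The Entropy Gap in Twisted $\mathcal N=4$ Super Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical $\frac1{16}$-BPS operators of four-dimensional $\mathcal N=4$ super Yang–Mills theory have strictly greater entropy than the superconformal index. Our estimates are uniform in the gauge Lie algebra. They therefore apply at large $N$ and charges of order $N^2$, where the entropy exceeds the Bekenstein–Hawking entropy of large supersymmetric $\mathrm{AdS}_5$ black holes. We also bound the entropy from above by a constant smaller than the free-field one. The lower bound comes from a further twist of the holomorphic twist, whose Euler characteristic is a polynomial with a positive integral formula at a root of unity.

## Introduction

In this paper we count the $\frac1{16}$-BPS operators of $\mathcal N=4$ super Yang–Mills theory without signs, and show that the superconformal index misses almost all of them. Two tools enter the proof. Supersymmetric twisting lets us trade the theory for a finite-dimensional one. Potential theory then carries an estimate for that theory back to the original.

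### BPS Operators and the Holomorphic Twist

To twist a supersymmetric theory, one adds a square-zero odd symmetry to its BV differential, after which most fields cancel in pairs. Elliott, Safronov and Williams [ESW] carried this out for super Yang–Mills theories in all dimensions from 2 to 10. The holomorphic twist of the 4d $\mathcal N=4$ theory with simple Lie algebra $\mathfrak g$ is a holomorphic BF theory. Its classical local operators form the relative Lie algebra cohomology
$$\mathcal H_{\mathfrak g}=H^\bullet(\mathfrak g\otimes A,\mathfrak g),\qquad A=\mathbb C[z_1,z_2]\otimes\Lambda[\theta_1,\theta_2,\theta_3].$$
This is the classical $\frac1{16}$-BPS cohomology of Chang and Yin [CY], and it describes the states that remain BPS at one loop.

We grade $\mathcal H_{\mathfrak g}$ by the ***level*** $L$, giving $z_a$ level 3 and $\theta_i$ level 2. Write $d_{\mathfrak g}(L)$ for its dimension at level $L$. Write $i_{\mathfrak g}(L)$ for the sum of the absolute values of the level $L$ coefficients of the fully refined superconformal index [KMMR]. Then $i_{\mathfrak g}(L)\le d_{\mathfrak g}(L)$.

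### BPS Operators and Black Holes

For $\mathfrak g=\mathfrak{sl}_N$, the supersymmetric black holes of Gutowski and Reall [GR] have level and entropy
$$L=3N^2\mu(1+\mu)^2,\qquad S_{\rm BH}=\pi N^2\sqrt{\mu^3+\tfrac34\mu^4},\qquad \mu>0. \tag{0.1}$$
As $L/N^2\to\infty$ we have $S_{\rm BH}\sim\kappa_{\rm BH}N^{2/3}L^{2/3}$, where $\kappa_{\rm BH}=\pi/(2\cdot3^{1/6})$. This entropy was derived from the index in [CCMM, CKKN, BM].

Chang and Lin [CL1, Section 2.2] record the growth of $d_{\mathfrak g}(L)$ as an open problem. The non-renormalization conjecture of [GGKM], combined with holography, predicts the answer $S_{\rm BH}$. Individual classes are now known to be lifted by quantum corrections [CL3, BK, KKLP]. That alone does not decide whether $\mathcal H_{\mathfrak g}$ has the right leading entropy. We prove that it does not.

### Twisting a Second Time

The space $\mathcal H_{\mathfrak g}$ has five gradings, while the index sees only four. Its five-variable Euler characteristic $Z_{\mathfrak g}$ is an oscillatory integral over the gauge group. Bounding such an integral from below, uniformly in the rank, is the main difficulty.

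We apply the twisting procedure again, using the symmetry $z_1^k\partial_{\theta_1}+z_2^k\partial_{\theta_2}$. This collapses spacetime to a fat point and turns $Z_{\mathfrak g}$ into a polynomial. At a suitable root of unity the integrand of this polynomial is nonnegative. The resulting lower bound at one point spreads to an open set by the maximum principle.

### Summary of Results

Let $D=\dim\mathfrak g$ and $\kappa(a)=(3a/4)^{1/3}$. Put
$$\Xi(\varphi,\psi)=-\cos^2\psi\;\operatorname{Re}\Big(e^{-2i\psi}\sum_{n\ge1}\frac{(1-e^{in\varphi})^3}{n^3}\Big),\qquad a_*=\sup_{\substack{2\pi/3<\varphi<\pi\\ 0<\psi\le\pi/4}}\Xi(\varphi,\psi).$$
The following constants will appear.

| $a$ | $\kappa(a)$ | Role |
|---|---|---|
| $a_{\rm BH}=\pi^3/(6\sqrt3)$ | $\kappa_{\rm BH}\approx1.308$ | Black holes; upper bound for the index |
| $a_*>3.08$ | $\kappa_*>1.321$ | Lower bound for $\mathcal H_{\mathfrak g}$ |
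| $a_+=\frac{23}{24}\cdot7\zeta(3)$ | $\kappa_+\approx1.822$ | Upper bound for $\mathcal H_{\mathfrak g}$ |
| $7\zeta(3)$ | $\approx1.848$ | Free fields |

**Theorem A.** *We have $\kappa_*>\kappa_{\rm BH}$. For each $\eta>0$ there is a constant $C$ such that the following hold for every simple Lie algebra $\mathfrak g$.*

1. *Every interval $[\Lambda,C\Lambda]$ with $\Lambda\ge CD$ contains a level $L$ with $\log d_{\mathfrak g}(L)\ge(\kappa_*-\eta)D^{1/3}L^{2/3}$.*
2. *For all $L\ge CD$ we have $\log i_{\mathfrak g}(L)\le(\kappa_{\rm BH}+\eta)D^{1/3}L^{2/3}$.*
3. *For all $L\ge CD$ we have $\log d_{\mathfrak g}(L)\le(\kappa_++\eta)D^{1/3}L^{2/3}$.*

In the canonical ensemble the gap is present at every sufficiently high temperature.

**Theorem B.** *There are $\delta,\beta_0>0$ such that, for every simple $\mathfrak g$ and every $0<\beta\le\beta_0$,*
$$\sum_L d_{\mathfrak g}(L)e^{-\beta L/3}\ \ge\ e^{\delta D/\beta^2}\sum_L i_{\mathfrak g}(L)e^{-\beta L/3}.$$

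In particular, for large $N$ there are levels of order $N^2$ at which the classical entropy exceeds $S_{\rm BH}$ by at least one percent (Corollary 6.1).

**Remark.** We do not determine the exact growth constant of $d_{\mathfrak g}$. The lower bound with constant $\kappa_*$ is proved at some level in each window, rather than at every level. We also prove nothing about the quantum-corrected cohomology.

### The Relationship to Earlier Work

The closest earlier work is that of Kim, Kim, Lee and Park [KKLP, Section 4]. They ask whether the classical cohomology overcounts the BPS entropy. For $U(N)$ they give a large-charge estimate of the five-variable Euler characteristic and compare it with the index. The idea of detecting an excess this way is theirs, and $\kappa_*$ is the value suggested by a saddle point at trivial holonomy. What we add is a proof, valid for all simple Lie algebras and uniform in the rank, together with the upper bound $\kappa_+$. The uniformity is what allows $N\to\infty$ at bounded $L/N^2$.

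Several ingredients have precedents. The effective potential of Section 3 is the one used in Cardy-like limits of the index [CKKN, Ho, Ar]. Holomorphic symmetries such as $z^k\partial_\theta$ were studied by Saberi and Williams [SW]. Truncated current algebras in one variable underlie the strong Macdonald theorem [FGT]. Deninger and Singhof [DS] bounded Lie algebra cohomology from below using a polynomial Euler characteristic.

### Outline of the Paper

Part I studies the Euler characteristic. We define it in Section 1, twist a second time in Section 2, and prove a Cardy formula uniform in $\mathfrak g$ in Section 3. Part II derives the entropy bounds. Upper bounds are in Section 4, lower bounds in Section 5, and the comparison with black holes in Section 6.

# Part I. Twisted Operators and Their Euler Characteristic

## 1. The Holomorphic Twist

In this section we fix notation and recall the integral formula for the Euler characteristic. This material is standard.

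### 1.1 Conventions

Throughout, $\mathfrak g$ is a complex simple Lie algebra of rank $r$ and Coxeter number $h$, so that $D=r(h+1)$. Let $G$ be its compact adjoint group, with Haar probability measure $dU$.

We write the eigenvalues of $\operatorname{Ad}U$ as $e^{iu_\alpha}$ with $|u_\alpha|\le\pi$, where $\alpha$ runs over all $D$ weights, including the $r$ zero weights. The adjoint character satisfies $\chi(U^n)=\sum_\alpha\cos nu_\alpha$.

We write $\mathbb D$ for the open unit disc and set $\xi=e^{2\pi i/3}$. **All constants, and all $O$ and $o$ terms, are uniform in $\mathfrak g$.**

### 1.2 Local Operators

By [ESW, Section 10.3.1], the holomorphic twist has fields $T^*[-1]\mathrm{Map}(\mathbb C^2_{\rm Dol},B\mathfrak g)$. Write $\theta_1,\theta_2$ for the holomorphic one-forms and use $\theta_3$ to label the cotangent fiber. The underlying dg Lie superalgebra is then $\Omega^{0,\bullet}(\mathbb C^2)\otimes\Lambda[\theta_1,\theta_2,\theta_3]\otimes\mathfrak g$. On jets at the origin, the Dolbeault lemma reduces it to the completion of $\mathfrak g\otimes A$.

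**Definition 1.1.** Let $A_+\subset A$ be the augmentation ideal. The space of ***classical BPS operators*** is $\mathcal H_{\mathfrak g}=H^\bullet(\mathfrak g\otimes A_+)^{\mathfrak g}$, where cochains are formed using the graded dual.

The cochain algebra is freely generated by ***letters*** $X_e$, consisting of one copy of $\mathfrak g^*$ for each monomial $e=z^{\mathbf m}\theta^{\mathbf b}\ne1$. The letter $X_e$ has parity opposite to that of $e$. The differential $dX_e$ is a signed sum of brackets $[X_{e'},X_{e''}]$ over factorizations $e=\pm e'e''$. It preserves the multidegree $(\mathbf m,\mathbf b)\in\mathbb Z^5$, and each multidegree is finite-dimensional.

**Definition 1.2.** The ***partition function*** and the ***Euler characteristic*** are
$$P_{\mathfrak g}(\beta)=\sum_Ld_{\mathfrak g}(L)e^{-\beta L/3},\qquad Z_{\mathfrak g}(p_1,p_2;x)=\sum_{n,\mathbf m,\mathbf b}(-1)^{n+|\mathbf b|}\dim\mathcal H^n_{\mathbf m,\mathbf b}\,p^{\mathbf m}x^{\mathbf b}.$$
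The ***superconformal index*** is the restriction of $Z_{\mathfrak g}$ to the locus $x_1x_2x_3=p_1p_2$.

The triangle inequality gives
$$|Z_{\mathfrak g}(p_1,p_2;x)|\le P_{\mathfrak g}(\beta)\quad\text{whenever }|p_a|\le e^{-\beta},\ |x_i|\le e^{-2\beta/3}. \tag{1.1}$$
The Euler characteristic may be computed on cochains. Projecting to invariants gives, on $\mathbb D^5$,
$$Z_{\mathfrak g}=\int_G\exp\Big(\sum_{n\ge1}\frac{f_n}{n}\chi(U^n)\Big)dU,\qquad f_n=1-\frac{M_n(x)}{(1-p_1^n)(1-p_2^n)}, \tag{1.2}$$
where $M_n(x)=\prod_{i=1}^3(1-x_i^n)$.

## 2. A Second Twist

We now deform the holomorphic twist to a theory with finitely many fields. This is the source of all the lower bounds in the paper.

### 2.1 Twisting to a Fat Point

Fix an integer $k\ge2$. The odd derivation $Q_k=z_1^k\partial_{\theta_1}+z_2^k\partial_{\theta_2}$ of $A$ squares to zero. Since $z_1^k,z_2^k$ is a regular sequence, the cohomology of $Q_k$ is $B_k\otimes\Lambda[\theta_3]$, where $B_k=\mathbb C[z_1,z_2]/(z_1^k,z_2^k)$. Thus the $Q_k$-twist is a zero-dimensional theory of BF type, with Lie algebra $\mathfrak g\otimes B_k$.

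The twist preserves the grading in which $z_a$ has weight 1 and $\theta_1,\theta_2$ have weight $k$. We only need its effect on the Euler characteristic in $\theta_3$-degree zero. Let $m_j=\min(j,2k-2-j)+1$ be the dimension of $B_k$ in weight $j$.

**Proposition 2.1.** *We have $Z_{\mathfrak g}(p,p;p^k,p^k,0)=(1-p^{2k-2})^rT_k(p)$, where*
$$T_k(p)=\int_G\prod_{\alpha\ne0}\big(1-p^{2k-2}e^{iu_\alpha}\big)\prod_{0<j<2k-2}\det(1-p^j\operatorname{Ad}U)^{m_j}\,dU.$$
*The polynomial $T_k$ has real coefficients and satisfies $T_k(1/p)=\pm p^{-E}T_k(p)$, with $E=Dk^2(k-1)-r(2k-2)$.*

*Proof.* Under this specialization $1-f_n=\big((1-p^{kn})/(1-p^n)\big)^2=\sum_jm_jp^{jn}$. Substituting in (1.2) gives the formula. The weights of $\mathfrak g$ are symmetric under $\alpha\mapsto-\alpha$, and $\sum_jjm_j=k^2(k-1)$. This gives the remaining claims. ∎

### 2.2 Positivity

Being a polynomial, $T_k$ can be evaluated on the unit circle.

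**Proposition 2.2.** *Let $p_0=e^{-i\pi/(k-1)}$. As $k\to\infty$,*
$$\log T_k(p_0)\ge Dk^2\Big(\frac{7\zeta(3)}{2\pi^2}-o(1)\Big).$$

*Proof.* Since $p_0^{2k-2}=1$, the factors indexed by $j$ and $2k-2-j$ are complex conjugates. The middle factor is a power of $\det(1+\operatorname{Ad}U)\ge0$. The Weyl integration formula therefore gives
$$T_k(p_0)=\frac1{|W|}\int_T\prod_{\alpha>0}|1-e^{iu_\alpha}|^4\prod_{0<j<2k-2}|\det(1-p_0^j\operatorname{Ad}U)|^{m_j}.$$
We restrict the integral to the box on which each simple root angle lies in $[\frac1{2kh},\frac1{kh}]$. There, every positive root satisfies $\operatorname{ht}(\alpha)/(2kh)\le u_\alpha<1/k$.

The box has measure $(4\pi kh)^{-r}$, and $|W|\le h^r$. There are at most $r$ positive roots of each height, so
$$\sum_{\alpha>0}\log\frac h{\operatorname{ht}\alpha}\le r\log\frac{h^h}{h!}\le D.$$
Hence the measure, the factor $1/|W|$ and the first product together contribute at least $e^{-O(D\log k)}$.

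Put $j'=\min(j,2k-2-j)$. Then $|1-p_0^j|\ge2j'/k$, so on the box
$$|1-p_0^je^{iu_\alpha}|\ge|1-p_0^j|\Big(1-\frac1{2j'}\Big)\ge|1-p_0^j|\,e^{-1/j'}.$$
Since $m_j\le2j'$, the logarithm of the second product is at least $D\big(\sum_jm_j\log|1-p_0^j|-4k\big)$. Finally, comparison with a Riemann sum gives
$$\frac1{k^2}\sum_{0<j<2k-2}m_j\log|1-p_0^j|\longrightarrow\int_0^2\min(t,2-t)\log|1-e^{i\pi t}|\,dt=\sum_{n\text{ odd}}\frac4{\pi^2n^3}=\frac{7\zeta(3)}{2\pi^2}.\qquad∎$$

## 3. The Cardy Limit

In this section we find the size of $Z_{\mathfrak g}$ as $p_1,p_2\to1$, on an open set of parameters. We first bound the integrand by its maximum, and then use Proposition 2.2 to show that this bound is attained.

### 3.1 The Effective Potential

**Lemma 3.1.** *Let $\omega_1,\omega_2$ range over a compact subset of the right half-plane, and fix $c>0$. For real $k\ge1$ put $p_a=e^{-\omega_a/k}$, and suppose $|x_i|\le e^{-c/k}$. Then the exponent in (1.2) equals*
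$$-\frac{k^2}{\omega_1\omega_2}\sum_\alpha\sum_{n\ge1}\frac{M_n(x)\cos nu_\alpha}{n^3}+O(kD).$$

*Proof.* We have $|M_n|\le8$. For $n\le k$ we have $1/(1-p_a^n)=k/(n\omega_a)+O(1)$, so that $f_n=-k^2M_n/(n^2\omega_1\omega_2)+O(k/n)$. For $n>k$ we have $f_n=O(e^{-c'n/k})$ for some $c'>0$, and $\sum_{n>k}k^2/n^3=O(1)$. Sum these estimates using $|\chi|\le D$. ∎

On the domain $\Omega=\{\operatorname{Re}\omega>0\}\times\mathbb D^3$ we define
$$v_{\mathfrak g,k}(\omega,x)=\frac{\log|Z_{\mathfrak g}(e^{-\omega/k},e^{-\omega/k};x)|}{k^2D},\qquad\Phi(x)=-\sum_{n\ge1}\frac{M_n(x)}{n^3},\qquad\Theta(\omega,x)=\operatorname{Re}\frac{\Phi(x)}{\omega^2}.$$
The function $v_{\mathfrak g,k}$ is plurisubharmonic and $\Theta$ is pluriharmonic. The function $\Phi$ is $C^1$ on $\overline{\mathbb D}^3$. When $x=(y,y,y)$ we write $y$ in place of $x$.

For $|y|\le1$ and $|u|\le\pi$, set
$$F(y;u)=\sum_{n\ge1}\frac{y^n(1-\cos nu)}{n^3},\qquad K_x(u)=\sum_{n\ge1}\frac{M_n(x)(1-\cos nu)}{n^3}=\sum_{S\subset\{1,2,3\}}(-1)^{|S|}F(x_S;u),$$
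where $x_S=\prod_{i\in S}x_i$. Lemma 3.1 gives two bounds, locally uniformly on $\Omega$:
$$v_{\mathfrak g,k}\le\Theta+\max_u\operatorname{Re}\frac{K_x(u)}{\omega^2}+O(1/k),\qquad v_{\mathfrak g,k}\le\frac{8\zeta(3)}{|\omega|^2}+O(1/k). \tag{3.1}$$

**Lemma 3.2.** *The function $F$ has the following properties.*

1. $|F(y;u)-F(y';u)|\le\frac\pi2|y-y'||u|$.
2. $|\operatorname{Im}F(y;u)|\le\frac\pi4u^2$. *Moreover, $y\mapsto F(y;u)/u^2$ is a continuous map from $\overline{\mathbb D}\setminus\{1\}$ to bounded functions of $u$ with the supremum norm.*
3. *The function $J(\varphi)=\operatorname{Im}F(e^{i\varphi};u)$ is concave on $[0,\pi]$. If $\operatorname{Im}y\ge0$, then $\operatorname{Im}F(y;u)\ge\frac1{24}u^2\operatorname{Im}y$.*
4. $F(-1;u)\le0$.

*Proof.* We may assume $u\ge0$. For (1), use $|y^n-y'^n|\le n|y-y'|$ and $\sum_n(1-\cos nu)/n^2\le\pi u/2$.

For (2), note that $F$ and $\partial_uF$ vanish at $u=0$, and that
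$$\partial_u^2F=-\tfrac12\log(1-ye^{iu})-\tfrac12\log(1-ye^{-iu}).$$
The imaginary part of this expression is at most $\pi/2$ in absolute value. The expression is jointly continuous near $(y,0)$ whenever $y\ne1$. This handles small $u$, and (1) handles $u$ bounded away from zero.

For (3), the identity $\sum_n\sin(n\varphi)/n=(\pi-\varphi)/2$ on $(0,2\pi)$ shows that $J''=-\pi/2$ on $(0,u)$ and $J''=0$ on $(u,\pi)$. Since $J(0)=J(\pi)=0$, we get
$$J(\varphi)=\frac12\int_0^u\min(\varphi,t)\big(\pi-\max(\varphi,t)\big)\,dt\ \ge\ \frac{\varphi(\pi-\varphi)}{2\pi^2}\int_0^ut(\pi-t)\,dt\ \ge\ \frac{u^2\sin\varphi}{24}.$$
Both $\operatorname{Im}F$ and $\operatorname{Im}y$ vanish for real $y$. The claim follows from the minimum principle on the upper half-disc.

For (4), the function $\partial_u^2F(-1;u)=-\log(2\cos\frac u2)$ is increasing. So $\partial_uF(-1;u)$ is convex. It vanishes at $0$ and $\pi$, hence is nonpositive. ∎

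### 3.2 Stable Points

**Definition 3.3.** A point $(\omega,x)\in\Omega$ is ***stable*** if $\operatorname{Re}\omega^{-2}<0$ and there is $c>0$ such that $\operatorname{Re}(K_x(u)/\omega^2)\le-cu^2$ for all $|u|\le\pi$.

At a stable point the first bound in (3.1) reads $v_{\mathfrak g,k}\le\Theta+O(1/k)$.

**Proposition 3.4.** *The stable points form an open set. One connected component $\mathcal S$ of this set has the following two properties.*

1. *There is a disc $\Delta$ centered at $i\pi$, with right half $\Delta_+$, such that $(\omega;e^{-\omega},e^{-\omega},0)\in\mathcal S$ for all $\omega\in\Delta_+$.*
2. *For each $\varphi_1\in(\frac{2\pi}3,\pi)$ there is $\psi_1\in(\frac\pi4,\frac\pi3]$ such that $(\omega,y)\in\mathcal S$ whenever*
$$\tfrac\pi4<\arg\omega\le\psi_1,\qquad\tfrac12\le|y|<1,\qquad\tfrac{2\pi}3\le\arg y\le\varphi_1.$$

*Proof.* Write $-\operatorname{Re}(K_x/\omega^2)=\gamma F(1;u)+R(u)$, where $\gamma=-\operatorname{Re}\omega^{-2}$. By Lemma 3.2(2), $R/u^2$ depends continuously on $(\omega,x)$ in the supremum norm. At a point near a given stable point we have
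$$\gamma'F(1;u)+R'=\frac{\gamma'}\gamma\big(\gamma F(1;u)+R\big)+\Big(R'-\frac{\gamma'}\gamma R\Big),$$
and the last term is an arbitrarily small multiple of $u^2$. This proves openness.

For $\psi=\arg\omega\in(\frac\pi4,\frac\pi2)$ we have
$$-|\omega|^2\operatorname{Re}(K_x/\omega^2)=|\cos2\psi|\operatorname{Re}K_x-\sin2\psi\,\operatorname{Im}K_x. \tag{3.2}$$
We exhibit four connected families of stable points, each meeting the next.

(a) Let $x=(y,y,0)$ with $y=e^{-\omega}$ and $\omega\in\Delta_+$. Then $K_x=F(1)+F(y^2)-2F(y)$, and $y$ is close to $-1$. The real part of $F(1)+F(y^2)$ is a series of nonnegative terms whose first term is at least $1-\cos u$. By Lemma 3.2(2) and (4), we get $\operatorname{Re}K_x\ge cu^2$ and $|\operatorname{Im}K_x|\le\frac{3\pi}4u^2$ once $\Delta$ is small. Since $-\omega^{-2}\to\pi^{-2}$ as $\omega\to i\pi$, these points are stable for small $\Delta$.

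(b) Let $x\in(-1,1)^3$ and $\psi\in(\frac\pi4,\frac\pi2)$. All the $M_n$ are positive, so $K_x\ge M_1(1-\cos u)$, and these points are stable. This family meets (a) at $\omega=i\pi+s$ for small $s>0$.

For the remaining two families we take $x=(y,y,y)$ with $\frac{2\pi}3\le\arg y\le\pi$. Then
$$K_y=\big(F(1)-F(y^3)\big)+3F(y^2)-3F(y).$$
The points $y$ and $y^3$ lie in the closed upper half-plane, and $y^2$ lies in the closed lower one. Lemma 3.2(3) and complex conjugation give
$$-\operatorname{Im}K_y\ge\tfrac18u^2\operatorname{Im}y. \tag{3.3}$$

(c) Let $y=s\xi$ with $0\le s<1$, and let $\psi\in(\frac\pi4,\frac\pi2)$. Put $t=s^n$. Then $\operatorname{Re}M_n$ equals $(1-t)^3$ if $3\mid n$, and $1-t^3+\frac32(t-t^2)$ otherwise. Both are positive, so (3.2) and (3.3) give stability. This family meets (b) at $s=0$.

(d) Let $y$ be as in part (2). We have $\operatorname{Re}(F(1)-F(y^3))\ge0$, and both $y$ and $y^2$ stay away from $1$. Hence $\operatorname{Re}K_y\ge-Cu^2$ by Lemma 3.2(2). Together with (3.2) and (3.3), this gives stability for $\psi$ sufficiently close to $\pi/4$. This family meets (c) where $\arg y=2\pi/3$. ∎

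### 3.3 The Cardy Formula

We use the following compactness theorem [Hö, Theorems 3.2.12 and 3.2.13]. Let $v_\nu$ be (pluri)subharmonic functions on a connected open set, locally uniformly bounded above. Either $v_\nu\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a (pluri)subharmonic function $v$. Along such a subsequence, $\limsup v_\nu=v$ almost everywhere, and $\limsup v_\nu(w_\nu)\le v(w)$ whenever $w_\nu\to w$.

Recall also that if $v$ is bounded above by a continuous function almost everywhere, then it is so everywhere. This follows from the sub-mean value property.

**Definition 3.5.** A ***Cardy limit*** is a plurisubharmonic function on $\Omega$ which is an $L^1_{\rm loc}$ limit of functions $v_{\mathfrak g_\nu,k_\nu}$. Here the $\mathfrak g_\nu$ are arbitrary simple Lie algebras and the $k_\nu$ are integers tending to infinity.

**Theorem 3.6.** *Every such sequence $v_{\mathfrak g_\nu,k_\nu}$ has a subsequence converging to a Cardy limit. Every Cardy limit equals $\Theta$ on $\mathcal S$.*

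*Proof.* We drop the index $\nu$ from $k$, $D$ and $E$. Consider the subharmonic functions
$$V_\nu(\omega)=\frac1{k^2D}\Big(\log|T_k(e^{-\omega/k})|+\frac E{2k}\operatorname{Re}\omega\Big),\qquad\omega\in\Delta.$$
They are uniformly bounded above, since the integrand of $T_k$ has at most $Dk^2$ bounded factors. By Proposition 2.1 they satisfy $V_\nu(-\bar\omega)=V_\nu(\omega)$. Locally uniformly on $\Delta_+$ we also have
$$V_\nu(\omega)=v_{\mathfrak g_\nu,k_\nu}(\omega;e^{-\omega},e^{-\omega},0)+\tfrac12\operatorname{Re}\omega+o(1). \tag{3.4}$$

Put
$$\Psi(\omega)=\Theta(\omega;e^{-\omega},e^{-\omega},0)+\tfrac12\operatorname{Re}\omega.$$
This function is harmonic on $\Delta_+$ and $C^1$ up to the boundary. At $\omega=i\pi$, the series $-\sum_n(1-e^{-n\omega})^2/n^3$ has value $-\frac72\zeta(3)$ and derivative $\pi^2/2$. It follows that
$$\Psi(i\pi)=\frac{7\zeta(3)}{2\pi^2},\qquad\frac{\partial\Psi}{\partial\operatorname{Re}\omega}(i\pi)=0. \tag{3.5}$$

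Apply Proposition 2.2 at the points $i\pi k/(k-1)$, which tend to $i\pi$. It shows that a subsequence of $V_\nu$ converges to a subharmonic function $V$ with $V(i\pi)\ge\Psi(i\pi)$. By (3.1), (3.4) and Proposition 3.4(1), we have $V\le\Psi$ on $\Delta_+$.

We claim that $V=\Psi$ on $\Delta_+$. If not, $\Psi-V$ is a strictly positive superharmonic function there. On a smaller half-disc it dominates a positive harmonic function that vanishes on the diameter. Hopf's lemma then gives $\Psi-V\ge c\operatorname{Re}\omega$ near $i\pi$, for some $c>0$.

By symmetry, the mean of $V$ over the circle $|\omega-i\pi|=\rho$ equals its mean over the right semicircle. By (3.5), this mean is at most
$$\Psi(i\pi)-\frac{2c}\pi\rho+o(\rho).$$
For small $\rho$ this is less than $V(i\pi)$, contradicting subharmonicity. The claim follows.

By (3.4), there is now a point of $\mathcal S$ at which $\limsup v_{\mathfrak g_\nu,k_\nu}=\Theta$. So the sequence does not tend to $-\infty$, and a subsequence converges to a Cardy limit.

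Finally, let $v$ be any Cardy limit, and apply the preceding argument to a sequence converging to $v$. We obtain $v\ge\Theta$ at some point of $\mathcal S$. On the other hand, $v\le\Theta$ throughout $\mathcal S$ by (3.1). The maximum principle for $v-\Theta$ gives equality on $\mathcal S$. ∎

# Part II. Entropy Bounds

We pass between the two ensembles using the elementary identity
$$\min_{\beta>0}\Big(\frac{aD}{\beta^2}+\frac{\beta L}3\Big)=\kappa(a)D^{1/3}L^{2/3}, \tag{II.1}$$
in which the minimum is attained at $\beta=(6aD/L)^{1/3}$.

## 4. Upper Bounds

This section proves parts (2) and (3) of Theorem A.

### 4.1 Classical Operators

**Proposition 4.1.** *We have $\log P_{\mathfrak g}(\beta)\le CD/\beta^2$ for all $\beta>0$. As $\beta\to0$, we have $\log P_{\mathfrak g}(\beta)\le(a_++o(1))D/\beta^2$.*

*Proof.* Put $t=e^{-\beta/3}$. Let $b(t)$ and $c(t)$ be the generating functions of the odd and even monomials of $A_+$. Their sum is $(1+t^2)^3/(1-t^3)^2-1$, which is at most $C/\beta^2$. Each is asymptotic to $4/\beta^2$ as $\beta\to0$. The logarithm of the generating function of all cochains is
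$$D\sum_{n\ge1}\frac{b(t^n)-(-1)^nc(t^n)}n.$$
This is at most $CD/\beta^2$, and it equals $(7\zeta(3)+o(1))D/\beta^2$ as $\beta\to0$. This proves the first claim.

For the second claim, we discard gauge invariance and degenerate the differential twice. Passing to an associated graded complex can only increase the cohomology at each level.

- Give the letters $X_{\theta_1\theta_2z^{\mathbf m}}$ weight 2 and all other letters weight 1. No term of $d$ lowers this weight. The terms that preserve it come from the products $\theta_1z^{\mathbf m'}\cdot\theta_2z^{\mathbf m''}$.
- Next give $X_{\theta_1z^{\mathbf m}}$ and $X_{\theta_2z^{\mathbf m}}$ weight $2\|\mathbf m\|^2$, and give $X_{\theta_1\theta_2z^{\mathbf m}}$ weight $\|\mathbf m\|^2$, using the Euclidean norm. Each remaining term raises this weight by $\|\mathbf m'-\mathbf m''\|^2$.

What survives is
$$dX_{\theta_1\theta_2z^{2\mathbf m}}=\pm[X_{\theta_1z^{\mathbf m}},X_{\theta_2z^{\mathbf m}}].$$
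For each $\mathbf m$ this is the Koszul complex of the $D$ components of the bracket on $\mathfrak g\times\mathfrak g$. Different $\mathbf m$ involve disjoint sets of letters.

The commuting variety in $\mathfrak g\times\mathfrak g$ has dimension $D+r$ [Ri]. So $D-r$ general linear combinations of these quadrics form a regular sequence. Put $s=t^{2+3(m_1+m_2)}$. The Koszul homology then has generating function at most
$$\frac{(1-s^2)^{D-r}(1+s^2)^r}{(1-s)^{2D}},$$
in place of the free count $(1+s^2)^D/(1-s)^{2D}$. The total saving in the logarithm is
$$(D-r)\sum_{\mathbf m}\log\frac{1+s^2}{1-s^2}=2(D-r)\sum_{n\text{ odd}}\frac{t^{4n}}{n(1-t^{6n})^2}=\Big(\frac{7\zeta(3)}{16}+o(1)\Big)\frac{D-r}{\beta^2}.$$
Since $D-r\ge2D/3$, the second claim follows. ∎

Theorem A(3) follows from $d_{\mathfrak g}(L)\le P_{\mathfrak g}(\beta)e^{\beta L/3}$ and (II.1).

### 4.2 The Superconformal Index

We first need a crude lower bound on the adjoint character.

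**Lemma 4.2.** *For all $U\in G$ we have $\chi(U)\ge-D/2$.*

*Proof.* Choose an orthonormal eigenbasis $e_\alpha$ of $\operatorname{Ad}U$ for the invariant Hermitian form. Let $c_{\alpha\beta\gamma}$ be the components of the invariant alternating three-form in this basis. They vanish unless $u_\alpha+u_\beta+u_\gamma\in2\pi\mathbb Z$. In that case $\cos u_\alpha+\cos u_\beta+\cos u_\gamma\ge-\frac32$.

Average this inequality with weights $|c_{\alpha\beta\gamma}|^2$. Because $\mathfrak g$ is simple, $\sum_{\beta,\gamma}|c_{\alpha\beta\gamma}|^2$ is independent of $\alpha$. The average of the left side is therefore $3\chi(U)/D$. ∎

**Proposition 4.3.** *On the torus given by $|p_a|=e^{-\beta}$, $|x_i|=e^{-2\beta/3}$ and $x_1x_2x_3=p_1p_2$, we have uniformly*
$$\log|Z_{\mathfrak g}|\le(a_{\rm BH}+o(1))D/\beta^2\qquad(\beta\to0).$$

*Proof.* Suppose first that $|1-p_a|\ge8\beta$ for some $a$. Then $|f_1|\le\beta^{-2}+O(\beta^{-1})$. For $2\le n\le1/\beta$ we have $|f_n|\le8/(n\beta)^2+O(1/(n\beta))$. The remaining terms contribute $O(1)$ to $\sum_n|f_n|/n$. Since $1+8(\zeta(3)-1)<2.62<a_{\rm BH}$, the claim holds in this case.

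Otherwise $p_a=e^{-\beta\omega_a}$, where $\operatorname{Re}\omega_a=1$ and $\omega_a$ is bounded. We apply Lemma 3.1 with $k=1/\beta$. At a cost of $O(D/\beta)$ we may replace $x_j$ by $e^{i\varphi_j}$, with $\sum_j\varphi_j\in2\pi\mathbb Z$. Then $M_n=-2i\sum_j\sin n\varphi_j$, and the real part of the exponent is
$$\frac1{\beta^2}\operatorname{Re}\Big(\frac i{\omega_1\omega_2}\Big)\sum_\alpha B(u_\alpha)+O(D/\beta),\qquad B(u)=2\sum_{n,j}\frac{\sin n\varphi_j\,\cos nu}{n^3}.$$
Writing $\psi_a=\arg\omega_a$, we have
$$\big|\operatorname{Re}(i/\omega_1\omega_2)\big|=\cos\psi_1\cos\psi_2\,|\sin(\psi_1+\psi_2)|\le\tfrac{3\sqrt3}8.$$
Since $a_{\rm BH}=\frac{3\sqrt3}8\cdot\frac{4\pi^3}{27}$, it remains to prove that $|\sum_\alpha B(u_\alpha)|\le\frac{4\pi^3}{27}D$. Changing the signs of all the $\varphi_j$ if necessary, we may assume that $\varphi_j\ge0$ and $\sum_j\varphi_j=2\pi$.

On $[0,2\pi]$ we have $\sum_n\sin(n\varphi)/n^3=\varphi(\pi-\varphi)(2\pi-\varphi)/12$. This gives
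$$B(0)=\tfrac12\varphi_1\varphi_2\varphi_3\le\tfrac{4\pi^3}{27}.$$
Moreover $B(0)-B(u)=2\sum_jJ(\varphi_j)\ge0$. Indeed, this is immediate from Lemma 3.2(3) if all $\varphi_j\le\pi$. If $\varphi_1>\pi$, then concavity gives $J(\varphi_1)=-J(\varphi_2+\varphi_3)\ge-J(\varphi_2)-J(\varphi_3)$. This proves the upper bound on $\sum_\alpha B(u_\alpha)$.

For the lower bound, note that $\sum_j\sin\varphi_j=4\prod_j\sin(\varphi_j/2)\ge0$, and that $|\sum_j\sin n\varphi_j|\le3\sqrt3/2$ for all $n$. Applying Lemma 4.2 to the term $n=1$, we get
$$-\sum_\alpha B(u_\alpha)\le3\sqrt3\Big(\frac12+\zeta(3)-1\Big)D<\frac{4\pi^3}{27}D.\qquad∎$$

The index has at most $(L+1)^5$ coefficients at level $L$. Cauchy's inequality therefore gives, uniformly in $L$,
$$i_{\mathfrak g}(L)\le(L+1)^5\exp\Big((a_{\rm BH}+o(1))\frac D{\beta^2}+\frac{\beta L}3\Big). \tag{4.1}$$
Together with (II.1), this proves Theorem A(2).

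## 5. Lower Bounds

The black hole saddle lies at $x=(\xi,\xi,\xi)$ and $\arg\omega=\pi/6$, outside the stable region. In this section we move $x$ off the locus of the index, and extend the lower bound of Theorem 3.6 to smaller values of $\arg\omega$.

### 5.1 Leaving the Index Locus

Note that $\Xi(\varphi,\psi)=\cos^2\psi\,\operatorname{Re}\big(e^{-2i\psi}\Phi(e^{i\varphi})\big)$.

**Lemma 5.1.** *At $(\varphi,\psi)=(\frac{2\pi}3,\frac\pi6)$ we have*
$$\Xi=a_{\rm BH},\qquad\partial_\varphi\Xi=\frac{27\sqrt3}8\sum_{n\equiv2\ (3)}\frac1{n^2}>0.$$
*In particular $a_*>a_{\rm BH}$.*

*Proof.* The formula for $B(0)$ above gives $\Phi(\xi)=4\pi^3i/27$, which proves the first equality. For $y=e^{i\varphi}$ we have
$$\partial_\varphi\Phi=3i\sum_n\frac{y^n(1-y^n)^2}{n^2}.$$
At $y=\xi$ the numerator equals $0$, $-3\xi^2$ or $-3\xi$, according as $n\equiv0$, $1$ or $2\pmod3$. After multiplication by $e^{-i\pi/3}$, the terms with $n\equiv1$ are purely imaginary. Those with $n\equiv2$ have real part $9\sqrt3/(2n^2)$. Multiplying by $\cos^2(\pi/6)=3/4$ gives the result. ∎

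**Remark 5.2.** Summing the series gives $\Phi(e^{7\pi i/10})\approx-0.7944+5.1625\,i$. Taking $\psi=11\pi/60$, we find $a_*>3.08$, and hence $\kappa_*>1.01\,\kappa_{\rm BH}$. Only the decimal statements in this paper use this computation.

### 5.2 The Constant $a_*$

**Proposition 5.3.** *For each $a<a_*$ there is a constant $C$ with the following property. For every $\mathfrak g$ and every $\beta_1\le1/C$, some $\beta\in[\beta_1/C,\beta_1]$ satisfies $\log P_{\mathfrak g}(\beta)\ge aD/\beta^2$.*

*Proof.* Suppose not. Then there are $\mathfrak g_\nu$ and $\beta_\nu\le1/\nu$ such that $\log P_{\mathfrak g_\nu}(\beta)<aD/\beta^2$ on $[\beta_\nu/\nu,\beta_\nu]$. Take $k_\nu=\lceil\sqrt\nu/\beta_\nu\rceil$ and pass to a Cardy limit $v$. For each fixed $b>0$, the number $b/k_\nu$ eventually lies in the interval above. By (1.1),
$$v(\omega,x)\le\frac a{(\operatorname{Re}\omega)^2}\quad\text{on }\Omega. \tag{5.1}$$

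Fix $y$ and $\psi_1$ as in Proposition 3.4(2), and put $w(\omega)=v(\omega,y)-\Theta(\omega,y)$. This function is subharmonic, and $w\le C'/|\omega|^2$ by (3.1). By Theorem 3.6 it vanishes for $\frac\pi4<\arg\omega\le\psi_1$.

We claim that for each $\psi\in(0,\frac\pi4]$,
$$\sup_{t>0}t^2w(te^{i\psi})\ge0.$$
Suppose instead that this supremum is at most $-\eta<0$. On the sector $\psi\le\arg\omega\le\psi_1$, consider the harmonic function
$$w_0(\omega)=-\frac\eta{|\omega|^2}\cdot\frac{\sin2(\psi_1-\arg\omega)}{\sin2(\psi_1-\psi)}.$$
We have $w\le w_0$ on both boundary rays, and $w-w_0\le C''/|\omega|^2$ inside. The sector has opening less than $\pi/2$. The Phragmén–Lindelöf principle, applied in the variable $1/\omega$, gives $w\le w_0<0$ in the interior. This contradicts the vanishing of $w$ and proves the claim.

Combining the claim with (5.1) gives $a\ge\cos^2\psi\,\operatorname{Re}(e^{-2i\psi}\Phi(y))$. Letting $y\to e^{i\varphi}$ and taking the supremum, we get $a\ge a_*$, a contradiction. ∎

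*Proof of Theorem A(1).* By Proposition 4.1 and (II.1), there is a constant $K$ with $\log d_{\mathfrak g}(L)\le KD^{1/3}L^{2/3}$ for all $L$. Fix $a\in(2,a_*)$, and let $\beta$ be as in Proposition 5.3.

Write $L=\ell D/\beta^3$. The level $L$ term of $P_{\mathfrak g}(\beta)$ is at most
$$\exp\big((K\ell^{2/3}-\ell/3)D/\beta^2\big).$$
Set $\ell_1=K^{-3/2}$ and $\ell_2=(6K)^3$. The terms with $\ell\le\ell_1$ sum to at most $e^{(1+o(1))D/\beta^2}$. The terms with $\ell\ge\ell_2$ sum to at most $1+6/\beta$. Only $O(D/\beta^3)$ terms remain, so one of them satisfies
$$\log d_{\mathfrak g}(L)\ge(a-o(1))\frac D{\beta^2}+\frac{\beta L}3\ge(\kappa(a)-o(1))D^{1/3}L^{2/3}.$$
Given $\Lambda$, take $\beta_1=(\ell_1D/\Lambda)^{1/3}$. Then $\Lambda\le L\le C^3(\ell_2/\ell_1)\Lambda$. Choose $a$ close to $a_*$, and enlarge $C$ so that $\beta_1$ is small. ∎

### 5.3 All High Temperatures

By giving up the explicit constant, we obtain a bound at every scale.

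**Proposition 5.4.** *There are $a>a_{\rm BH}$ and $\beta_0>0$ such that $\log P_{\mathfrak g}(\beta)\ge aD/\beta^2$ for all $\mathfrak g$ and all $\beta\le\beta_0$.*

*Proof.* Let $\Delta'$ be the disc with center $e^{i\pi/4}$ and radius $\frac12$. For small $\varepsilon>0$, put $y=(1-\varepsilon^2)e^{i\varepsilon}\xi$. Let $v$ be any Cardy limit and set $w=v(\cdot,y)-\Theta(\cdot,y)$. All constants below are independent of $v$ and $\varepsilon$.

We have $K_\xi=-6i\operatorname{Im}F(\xi)$. So Lemma 3.2(3) gives $\operatorname{Re}(K_\xi/\omega^2)\le-cu^2$ on $\Delta'$. By Lemma 3.2(1),
$$\operatorname{Re}(K_y/\omega^2)\le-cu^2+C\varepsilon|u|\le C'\varepsilon^2.$$
Hence $w\le C'\varepsilon^2$ on $\Delta'$, by (3.1). Taking $\varphi_1=3\pi/4$ in Proposition 3.4, we also have $w(e^{i\psi_1})=0$, and $e^{i\psi_1}\in\Delta'$.

Let $\Delta''$ be the closed disc of radius $\varepsilon^2$ about $e^{i\pi/6}$. Let $\Gamma$ be the Green function of $\Delta'$ with pole at $e^{i\pi/6}$. Suppose that $w\le-m<0$ on $\Delta''$. The minimum principle gives
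$$C'\varepsilon^2-w\ge\frac{m\,\Gamma}{\max_{\partial\Delta''}\Gamma}\quad\text{on }\Delta'\setminus\Delta''.$$
Evaluating at $e^{i\psi_1}$, we find $m=O(\varepsilon^2\log(1/\varepsilon))$. Put $b=\cos(\pi/6)-2\varepsilon^2$. By Lemma 5.1,
$$b^2\sup_{\Delta''}v(\cdot,y)\ge\Xi\big(\tfrac{2\pi}3+\varepsilon,\tfrac\pi6\big)-O\big(\varepsilon^2\log(1/\varepsilon)\big)\ge a_{\rm BH}+c'\varepsilon \tag{5.2}$$
for some $c'>0$ and all small $\varepsilon$.

Fix such an $\varepsilon$ and put $a=a_{\rm BH}+c'\varepsilon/2$. If the proposition fails for this $a$, there are $\mathfrak g_\nu$ and $\beta_\nu\to0$ with $\log P_{\mathfrak g_\nu}(\beta_\nu)<aD/\beta_\nu^2$. Take $k_\nu=\lceil b/\beta_\nu\rceil$ and pass to a Cardy limit $v$. By (1.1) we have $v\le a/b^2$ wherever $\operatorname{Re}\omega>b$. This contradicts (5.2). ∎

*Proof of Theorem B.* Apply (4.1) with $(1-\eta)\beta$ in place of $\beta$, multiply by $e^{-\beta L/3}$, and sum over $L$. Since $\eta>0$ is arbitrary, this gives
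$$\log\sum_Li_{\mathfrak g}(L)e^{-\beta L/3}\le(a_{\rm BH}+o(1))D/\beta^2.$$
Now compare with Proposition 5.4. ∎

## 6. Black Holes

We conclude by specializing to $\mathfrak g=\mathfrak{sl}_N$. Write $S_{\rm BH}(N,L)$ for the entropy defined by (0.1).

**Corollary 6.1.** *There are constants $C$ and $c>0$ such that, for all $N\ge C$ and $\lambda\ge C$, some level $L\in[\lambda N^2,C\lambda N^2]$ satisfies*
$$\log d_{\mathfrak{sl}_N}(L)\ge1.01\,S_{\rm BH}(N,L),\qquad i_{\mathfrak{sl}_N}(L)\le e^{-c\lambda^{2/3}N^2}\,d_{\mathfrak{sl}_N}(L).$$

*Proof.* By (0.1), the ratio $S_{\rm BH}/(N^{2/3}L^{2/3})$ tends to $\kappa_{\rm BH}$ as $L/N^2\to\infty$. Also $D/N^2\to1$. Apply Theorem A and Remark 5.2. ∎

So at these levels all but an exponentially small fraction of the classes can be arranged in boson–fermion pairs with the same four protected charges.

**Remark 6.2.** The excess does not come from gravitons. The single-trace classes of [CY] are spanned by a family indexed by monomials in $z,\theta,dz,d\theta$, of which there are $O(\ell^4)$ at level $\ell$. Their products therefore span a space of dimension $e^{O(L^{5/6})}$ at level $L$. This is $e^{o(N^2)}$ when $L=O(N^2)$. For fixed $\lambda$ and large $N$, almost all the classes in Corollary 6.1 are thus fortuitous in the sense of [CL2].

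**Remark 6.3.** Gravitational calculations predict that the exact BPS degeneracy at strong coupling has entropy $S_{\rm BH}$ [BHIT]. If that prediction holds, Corollary 6.1 forces quantum corrections to lift all but a fraction $e^{-cN^2}$ of the classical BPS operators at these levels. This conclusion is conditional on the prediction; Theorems A and B are not.

## References

- [Ar] A. Arabi Ardehali, *Cardy-like asymptotics of the 4d $\mathcal N=4$ index and $\mathrm{AdS}_5$ blackholes*, arXiv:1902.06619.
- [BHIT] J. Boruch, M. Heydeman, L. Iliesiu, G. Turiaci, *BPS and near-BPS black holes in $\mathrm{AdS}_5$ and their spectrum in $\mathcal N=4$ SYM*, arXiv:2203.01331.
- [BK] K. Budzik, J. Kulp, *Loop corrected supercharges from holomorphic anomalies*, arXiv:2512.07771.
- [BM] F. Benini, P. Milan, *Black holes in 4D $\mathcal N=4$ super-Yang–Mills field theory*, arXiv:1812.09613.
- [CCMM] A. Cabo-Bizet, D. Cassani, D. Martelli, S. Murthy, *Microscopic origin of the Bekenstein–Hawking entropy of supersymmetric $\mathrm{AdS}_5$ black holes*, arXiv:1810.11442.
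- [CKKN] S. Choi, J. Kim, S. Kim, J. Nahmgoong, *Large AdS black holes from QFT*, arXiv:1810.12067.
- [CL1] C.-M. Chang, Y.-H. Lin, *Words to describe a black hole*, arXiv:2209.06728.
- [CL2] C.-M. Chang, Y.-H. Lin, *Holographic covering and the fortuity of black holes*, arXiv:2402.10129.
- [CL3] C.-M. Chang, Y.-H. Lin, *Violation of S-duality in classical $Q$-cohomology*, arXiv:2510.24008.
- [CY] C.-M. Chang, X. Yin, *1/16 BPS states in $\mathcal N=4$ super-Yang–Mills theory*, arXiv:1305.6314.
- [DS] C. Deninger, W. Singhof, *On the cohomology of nilpotent Lie algebras*, Bull. Soc. Math. France 116 (1988).
- [ESW] C. Elliott, P. Safronov, B. R. Williams, *A taxonomy of twists of supersymmetric Yang–Mills theory*, arXiv:2002.10517.
- [FGT] S. Fishel, I. Grojnowski, C. Teleman, *The strong Macdonald conjecture and Hodge theory on the loop Grassmannian*, Ann. of Math. 168 (2008).
- [GGKM] L. Grant, P. A. Grassi, S. Kim, S. Minwalla, *Comments on 1/16 BPS quantum states and classical configurations*, arXiv:0803.4183.
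- [GR] J. B. Gutowski, H. S. Reall, *Supersymmetric $\mathrm{AdS}_5$ black holes*, arXiv:hep-th/0401042.
- [Ho] M. Honda, *Quantum black hole entropy from 4d supersymmetric Cardy formula*, arXiv:1901.08091.
- [Hö] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
- [KKLP] Seok Kim, Seongmin Kim, S. Lee, J. Park, *Quantum black hole cohomologies*, arXiv:2606.27955.
- [KMMR] J. Kinney, J. Maldacena, S. Minwalla, S. Raju, *An index for 4 dimensional super conformal theories*, arXiv:hep-th/0510251.
- [Ri] R. W. Richardson, *Commuting varieties of semisimple Lie algebras and algebraic groups*, Compositio Math. 38 (1979).
- [SW] I. Saberi, B. R. Williams, *Superconformal algebras and holomorphic field theories*, arXiv:1910.04120.
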